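\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,url}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\ggd}{\gamma_g}
\newcommand{\ggs}{\gamma_g'}

\begin{document}

\title{The $1/2$-conjectures on the domination game: all claw-free graphs, and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ggd(G)$ denote the game domination number of a graph $G$ of order $n(G)$. The bound $\ggd(G)\le\lceil \frac12 n(G)\rceil$ was conjectured by Rall for traceable graphs, and by Bujt\'as, Ir\v si\v c and Klav\v zar for graphs with $\delta(G)\ge 2$. We prove it for every connected claw-free graph and for every claw-free graph with $\delta(G)\ge 2$, so both conjectures are true for claw-free graphs. We then show that the second conjecture is false in general: there are arbitrarily large graphs with $\delta(G)=2$ and $\ggd(G)\ge\frac{10}{19}n(G)$, and connected ones with $\ggd(G)\ge\frac{13}{25}n(G)$. Finally, we lower the coefficient in the best known upper bounds for traceable graphs and for graphs with $\delta(G)\ge 2$ from $\frac{10}{17}$ to $\frac47$.
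\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C57, 05C69

\section{Introduction}
\label{sec:intro}

Since Bre\v sar, Klav\v zar and Rall~\cite{BKR} introduced the domination game, a central problem has been to bound its length in terms of the order of the graph. Kinnersley, West and Zamani~\cite{KWZ} conjectured that $\ggd(G)\le\frac35 n(G)$ for every isolate-free graph $G$. Henning and Kinnersley~\cite{HK} proved this for $\delta(G)\ge2$, and Versteegen~\cite{V} proved it in full. Two further conjectures propose conditions under which the coefficient drops to $\frac12$. The first is due to Rall and appeared in~\cite{JKV}; the second is due to Bujt\'as, Ir\v si\v c and Klav\v zar~\cite{BIK}.

\begin{conjecture}
\label{conj:Rall}
Every traceable graph $G$ satisfies $\ggd(G)\le\left\lceil\frac12 n(G)\right\rceil$.
\end{conjecture}

\begin{conjecture}
\label{conj:deg}
Every graph $G$ with $\delta(G)\ge2$ satisfies $\ggd(G)\le\left\lceil\frac12 n(G)\right\rceil$.
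\end{conjecture}

Conjecture~\ref{conj:Rall} was verified for unicyclic graphs and several other families in~\cite{BIKX}. The main theorem of~\cite{BIK} establishes it for line graphs. The same paper proves both conjectures for claw-free cubic graphs, and gives the bound $\lceil\frac{11}{20}n(G)\rceil$ for claw-free graphs with $\delta(G)\ge 2$. It also proposes a relaxation of Conjecture~\ref{conj:deg}, with the bound $\frac12 n(G)+C$ for a universal constant $C$. To our knowledge, the best general results are those of Portier and Versteegen~\cite{PV}, who obtained $\ggd(G)\le\frac{10n(G)+1}{17}$ when $\delta(G)\ge2$, and $\ggd(G)\le\lceil\frac{10}{17}n(G)\rceil$ when $G$ is traceable.

Here we prove both conjectures for claw-free graphs and disprove Conjecture~\ref{conj:deg} in general. The next section contains the terminology and the tools. In Section~\ref{sec:connected} we show that $\ggd(G)\le\lceil\frac12 n(G)\rceil$ holds for every connected claw-free graph. Thus, in the main theorem of~\cite{BIK}, ``line graph'' can be replaced by ``claw-free'' and ``traceable'' by ``connected''. In Section~\ref{sec:mindeg} we prove the same bound for all claw-free graphs with $\delta(G)\ge2$, connected or not. In Section~\ref{sec:counter} we construct graphs with $\delta(G)=2$ and $\ggd(G)\ge\frac{10}{19}n(G)$, and connected ones with $\ggd(G)\ge\frac{13}{25}n(G)$. They refute Conjecture~\ref{conj:deg} as well as its relaxation. In Section~\ref{sec:general} we improve the bounds of~\cite{PV} to $\frac{4n(G)+1}{7}$ and $\frac{4n(G)+5}{7}$, respectively. The last section lists what remains open, in particular Conjecture~\ref{conj:Rall} for graphs that contain claws.

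\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. A graph is \emph{traceable} if it has a Hamiltonian path, and \emph{claw-free} if it has no induced $K_{1,3}$. A vertex $v$ \emph{dominates} its closed neighborhood $N[v]$. In the domination game, Dominator and Staller take turns playing vertices, and each move must dominate a vertex that was not dominated before. The game ends when every vertex is dominated. Dominator minimizes the total number of moves and Staller maximizes it. Under optimal play this number is $\ggd(G)$ if Dominator starts and $\ggs(G)$ if Staller starts.

A \emph{residual graph} is a pair $H=(G,W)$, where $W\subseteq V(G)$ is an arbitrary set of vertices that remain to be dominated. The vertices of $W$ are \emph{white}. A vertex outside $W$ is \emph{blue} if it has a white neighbor, and \emph{red} otherwise; $B$ denotes the set of blue vertices. The legal moves are the vertices $v\in W\cup B$, and playing $v$ replaces $W$ by $W\setminus N[v]$. This defines $\ggd(H)$ and $\ggs(H)$. The components of $G[W]$ are the \emph{white components} of $H$. A blue vertex with exactly one white neighbor is a \emph{blue leaf} of that neighbor, and of its white component.

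\begin{lemma}[Continuation Principle \cite{KWZ}]
\label{lem:CP}
If $H_1=(G,W_1)$, $H_2=(G,W_2)$ and $W_1\subseteq W_2$, then $\ggd(H_1)\le\ggd(H_2)$ and $\ggs(H_1)\le\ggs(H_2)$.
\end{lemma}

Letting Dominator make an arbitrary first move, we obtain
\begin{equation}
\label{eq:diff}
\ggd(H)\le\ggs(H)+1.
\end{equation}
We call $(G,W)$ the \emph{sum} of $(G,W_1),\dots,(G,W_t)$ if the sets $W_i$ partition $W$ and no closed neighborhood meets two of them. The next lemma is the usual argument in which Dominator follows Staller, cf.~\cite{DKR}.

\begin{lemma}
\label{lem:sum}
If $H$ is the sum of $H_1,\dots,H_t$ and $\ggs(H_i)\le 2j_i$ for integers $j_i$, then $\ggs(H)\le 2(j_1+\dots+j_t)$.
\end{lemma}

\proof We use induction on $|W|$. Say Staller starts in $H_1$, so that $j_1\ge1$. If $H_1$ still has a white vertex, Dominator answers optimally there, and the induction hypothesis applies with $j_1-1$ in place of $j_1$. Otherwise, by~\eqref{eq:diff} and induction, at most $1+2(j_2+\dots+j_t)$ further moves are played. \qed

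\subsection{On the proof methods}

We use the potential function method of Bujt\'as~\cite{B1,B2}. Each proof assigns a number $f(H)\ge 0$ to the residual graphs under consideration, with $f(H)=0$ when $W=\emptyset$. The \emph{gain} of a move, or of a sequence of moves, is the decrease in $f$ that it causes. We compare $\ggd(H)$ and $\ggs(H)$ with $f(H)$ by induction on $|W|$, the case $W=\emptyset$ being trivial.

For claw-free graphs the potential counts white components rather than blue vertices. For unions of paths, weights of this kind appear in the Union Lemma of~\cite{DHKK} and in its applications in~\cite{BIKX}. In Section~\ref{sec:counter} the potential is used in the opposite direction, to give a strategy for Staller.

\section{Connected claw-free graphs}
\label{sec:connected}

Call a residual graph $(G,W)$ \emph{claw-free} if $G$ is claw-free and the white neighbors of each blue vertex form a clique. As observed in~\cite{BIK}, the latter property holds throughout a game on a claw-free graph. Indeed, it is preserved by every move $v$: a new blue vertex is adjacent to $v$, which has no white neighbor any more, so two nonadjacent white neighbors would give a claw.

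In a claw-free residual graph, each non-white vertex is adjacent to at most one white component. Hence, for each legal move $v$, the set $Q=N[v]\cap W$ lies in one white component $K$, and we say that $v$ is a move \emph{in $K$}. We write $c(F)$ for the number of components of a graph $F$.

\begin{lemma}
\label{lem:split}
Let $K$ be a white component of a claw-free residual graph.
\begin{itemize}
\item[$(a)$] Every move $v$ in $K$ satisfies $c(K-Q)\le|Q|$, and $c(K-Q)\le|Q|-1$ if $v$ is white.
\item[$(b)$] If $n(K)\ge2$, then some move in $K$ satisfies $c(K-Q)\le|Q|-2$.
\end{itemize}
\end{lemma}

\proof After the move the vertices of $Q$ are not white, so each of them is adjacent to at most one component of $K-Q$. Since $K$ is connected, each such component has a neighbor in $Q\setminus\{v\}$. This proves $(a)$.

For $(b)$, choose a vertex $x$ of $K$ such that $K-x$ is connected, and let $v$ be a neighbor of $x$ in $K$. As $K-x$ is connected and contains $v$, each component of $K-Q$ has a neighbor in $Q\setminus\{v,x\}$. \qed

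\begin{theorem}
\label{thm:components}
If $H=(G,W)$ is a claw-free residual graph, then
$$\ggd(H)\le\frac{|W|+c(G[W])}{2}\,.$$
\end{theorem}

\proof Set $f(H)=|W|+c(G[W])$. We prove $2\ggd(H)\le f(H)$ and $2\ggs(H)\le f(H)+1$ simultaneously. A move in $K$ gains $|Q|+1-c(K-Q)$. By Lemma~\ref{lem:split}$(a)$ this is at least $1$, so $2\ggs(H)\le 2+(f(H)-1)$.

If some white component has at least two vertices, then by Lemma~\ref{lem:split}$(b)$ Dominator can gain at least $3$, whence $2\ggd(H)\le 2+(f(H)-3)+1=f(H)$. Otherwise $W$ is independent, every move dominates exactly one white vertex, and $2\ggd(H)=2|W|=f(H)$. \qed

\begin{corollary}
\label{cor:connected}
If $G$ is a connected claw-free graph, then $\ggd(G)\le\left\lceil\frac{n(G)}{2}\right\rceil$. In particular, Conjecture~\ref{conj:Rall} holds for claw-free graphs.
\end{corollary}

The bound is attained by $P_n$ and $C_n$ whenever $n\not\equiv3\pmod 4$, see~\cite{K}. It also holds for $\ggs(G)$, because Staller's first move is white and thus gains at least $2$.

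\section{Claw-free graphs of minimum degree $2$}
\label{sec:mindeg}

Theorem~\ref{thm:components} charges half a move to each component. We now show that if $\delta(G)\ge2$, then this has to be paid only once.

\begin{theorem}
\label{thm:mindeg}
If $G$ is a claw-free graph with $\delta(G)\ge2$, then $\ggd(G)\le\left\lceil\frac{n(G)}{2}\right\rceil$.
\end{theorem}

\proof We consider claw-free residual graphs $H=(G,W)$. Each of them is the sum of its white components. All congruences in this proof are modulo $4$.

A white component is \emph{heavy} if it has at least two blue neighbors, and \emph{light} otherwise. A \emph{thread} $T_m$ is a white component which is a path on $m$ vertices and has exactly two blue neighbors, namely a blue leaf at each end (both at the same vertex if $m=1$). For $m\le0$, the symbol $T_m$ stands for the empty graph. The \emph{weight} of a white component $K$ is $n(K)$ if $K$ is light or is a thread $T_m$ with $m\equiv0$, and it is $n(K)+1$ otherwise. Let $f(H)$ be the sum of these weights.

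\begin{claim}
\label{cl:basic}
Let $K$ be a white component which is not a thread $T_m$ with $m\equiv0$.
\begin{itemize}
\item[$(a)$] If $K$ is heavy, then every move in $K$ gains at least $1$, and every white move at least $2$. If also $n(K)\ge2$, then some move gains at least $3$.
\item[$(b)$] If $K$ is light, then a move $v$ in $K$ gains at least $\lceil|Q|/2\rceil$, where $Q=N[v]\cap W$. Some move gains at least $3$, unless $K$ is $K_2$ or a cycle of length at least $4$.
\end{itemize}
\end{claim}

\proof Part $(a)$ follows from Lemma~\ref{lem:split}. For $(b)$, let $x$ be the blue neighbor of $K$, if there is one. The gain is at least $|Q|-h$, where $h$ is the number of heavy components of $K-Q$. The blue neighbors of these components lie in $(Q\cup\{x\})\setminus\{v\}$, and none is adjacent to two of them. Thus $2h\le|Q|$, which proves the first assertion.

For the second assertion we may now assume that $\Delta(K)\le3$ and that $K$ is neither $K_2$ nor a cycle, since a triangle gives a gain of $3$. Note that $K\neq K_1$ because $\delta(G)\ge2$. Degrees below are taken in $K$. If a vertex $q$ has degree $1$, then $q$ is adjacent to $x$, and playing the white neighbor $v$ of $q$ turns $v$, $q$ and $x$ red. Then $2h\le|Q|-2$ and $|Q|\ge3$, so the gain is at least $3$. Hence assume that all degrees are $2$ or $3$. If $x$ does not exist, play any vertex of degree $3$; if $x$ has a neighbor of degree $3$, play that neighbor. In both cases $|Q|=4$ and $h\le1$.

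In the remaining case, let $p_0\dots p_t$ be a shortest path in $K$ from a neighbor of $x$ to a vertex of degree $3$. Then $t\ge1$ and $p_0,\dots,p_{t-1}$ have degree $2$. The move $v=p_t$ gains at least $3$ unless $h=2$. If $h=2$, then some component $L$ of $K-Q$ is adjacent to $x$ and to exactly one vertex $p$ of $Q$. The neighbors of $x$ in $K$ form a clique that meets $L$, so $p_0\in V(L)\cup\{p\}$. The path therefore passes through $p$, and $p=p_{t-1}$. As $p$ has degree $2$, the edge $pv$ is a bridge of $K$, and hence so is every edge of the path. Thus the two neighbors of $p_0$ lie in different components of $K-p_0$. Playing $p_0$ turns $x$ red and creates no heavy component, so it gains $3$. \smallqed
\medskip

We record the moves in some special components. Every move in a component $K_1$ or in a light $K_2$ removes it and gains $2$. For $m\ge2$, to \emph{trim} $T_m$ is to play its second white vertex. The gains are as follows.
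\begin{center}
\begin{tabular}{l|l|cccc}
Move & Result & $m\equiv0$ & $m\equiv1$ & $m\equiv2$ & $m\equiv3$\\
\hline
blue move in $T_m$ & $T_{m-1}$ & 0 & 2 & 1 & 1\\
trimming $T_m$ & $T_{m-3}$ & 2 & 3 & 3 & 4\\
blue move in a light $C_m$ & $T_{m-2}$ & 1 & 1 & 2 & 1\\
opening a light $C_m$ & $T_{m-3}$ & 2 & 2 & 2 & 3
\end{tabular}
\end{center}
In the last two rows $m\ge4$. By claw-freeness, a blue neighbor of such a cycle is adjacent to exactly two of its vertices, and they are consecutive. To \emph{open} the cycle is to play one of these two, or any vertex of the cycle if it has no blue neighbor.

A white component is \emph{calm} if it is $K_1$, a light $K_2$, a thread $T_m$ with $m\not\equiv2$, or a light cycle $C_m$ with $m\not\equiv3$. We call $H$ calm if all its white components are calm.

\begin{claim}
\label{cl:St}
Every move of Staller gains at least $1$, or Dominator can answer so that the two moves gain at least $4$. If $H$ is calm, then every move of Staller gains at least $2$, or Dominator can answer so that the two moves gain at least $4$ and leave a calm residual graph.
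\end{claim}

\proof Consider $T_m$ with $m\equiv0$. A blue move followed by trimming gains $4$ and leaves $T_{m-4}$. A white move leaves $T_{m-2}$, or $T_a$ and $T_b$ with $a,b\ge 0$ and $a+b=m-3$. It gains $2$ if $a$ and $b$ have residues $0$ and $1$. Otherwise it gains $1$ and creates exactly one component that is not calm, a thread of order $2$ modulo $4$. Trimming this thread gains $3$ and leaves a calm thread or nothing. Together with Claim~\ref{cl:basic}, this proves the first assertion.

In the other calm components, the only moves that gain less than $2$ are the blue moves in $T_m$ with $m\equiv3$ and in $C_m$ with $m\equiv0,1$. Dominator answers each of them by trimming the resulting thread. \smallqed

\begin{claim}
\label{cl:Dom}
Unless every white component is a light cycle $C_m$ with $m\equiv1$, Dominator can gain at least $3$, or gain $2$ and leave a calm residual graph.
\end{claim}

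\proof In a component that is not calm he can gain at least $3$, by Claim~\ref{cl:basic} or by opening a light $C_m$ with $m\equiv3$. If $H$ is calm, he removes a $K_1$ or a light $K_2$, trims a thread, or opens a light $C_m$ with $m\equiv0,2$. By the table, each of these moves is as required. \smallqed
\medskip

We now prove by induction that
$$2\ggd(H)\le f(H)+1,\qquad 2\ggs(H)\le f(H)+2,$$
and that $2\ggs(H)\le f(H)+1$ if $H$ is calm. The two bounds on $\ggs(H)$ follow from Claim~\ref{cl:St} and the induction hypothesis. The bound on $\ggd(H)$ follows in the same way from Claim~\ref{cl:Dom}, except when $H$ is the sum of $t\ge1$ light cycles whose lengths are $1$ modulo $4$.

Consider the game on one such cycle $C_m$ alone, with Staller starting. After a white move, one component of order $m-3$ remains, and by Theorem~\ref{thm:components} at most $\lfloor\frac{m-2}{2}\rfloor=\frac{m-3}{2}$ further moves are played. After a blue move, Dominator trims and leaves $T_{m-5}$. By the induction hypothesis for calm residual graphs, at most $\frac{m-5}{2}$ further moves are played. In both cases the total is at most the even number $\frac{m-1}{2}$. Lemma~\ref{lem:sum} and~\eqref{eq:diff} give $2\ggd(H)\le f(H)-t+2\le f(H)+1$, which completes the induction.

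For $W=V(G)$ all components are light, so $f(H)=n(G)$ and $2\ggd(G)\le n(G)+1$. \qed

\section{Counterexamples of minimum degree $2$}
\label{sec:counter}

The two sporadic graphs given in~\cite{BIK} as equality cases for Conjecture~\ref{conj:deg} have pendant $5$-cycles. Our counterexamples use the same building block. For $d\ge3$, let $F_d$ consist of a star $K_{1,d}$ and $d$ disjoint $5$-cycles, where the $i^{\rm th}$ leaf of the star is joined to one vertex of the $i^{\rm th}$ cycle; see Fig.~\ref{fig:F}. We call the center of the star the \emph{hub}, its neighbors the \emph{ports}, and the cycle vertices of degree $3$ the \emph{roots}. Clearly $n(F_d)=6d+1$ and $\delta(F_d)=2$.

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[thick,scale=0.8]
\tikzstyle{every node}=[circle, draw, fill=black!10, inner sep=0pt, minimum width=4pt]
\node (h) at (0,2.8) {};
\foreach \s in {-3,0,3}{
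\begin{scope}[shift={(\s,0)}]
\node (u) at (0,1.7) {};
\node (a) at (90:0.8) {};
\node (b) at (162:0.8) {};
\node (c) at (234:0.8) {};
\node (d) at (306:0.8) {};
\node (e) at (18:0.8) {};
\draw (h) -- (u) -- (a) -- (b) -- (c) -- (d) -- (e) -- (a);
\end{scope}}
\end{tikzpicture}
\caption{The graph $F_3$.}
\label{fig:F}
\end{center}
\end{figure}

Let $kF_3$ be the disjoint union of $k$ copies of $F_3$. Let $G_k$ be the connected graph obtained from $k$ copies of $F_4$ by choosing one port in each copy and joining the chosen ports into a path. These graphs have minimum degree $2$ and orders $19k$ and $25k$, respectively.

\begin{theorem}
\label{thm:counter}
If $k\ge1$, then $\ggd(kF_3)\ge10k$ and $\ggd(G_k)\ge13k$.
\end{theorem}

\proof Let $G$ be a disjoint union of graphs $F_d$. We consider the residual graphs $H=(G,W)$ in which every $5$-cycle is in one of the states listed on the left below. This class is closed under moves. Let $f(H)$ be the total weight of the cycles and the hubs.
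\begin{center}
\begin{tabular}{l|c}
White vertices of a cycle & Weight\\
\hline
all five & $3$\\
all but the root & $2$\\
two adjacent vertices & $3/2$\\
one vertex & $1$\\
none & $0$
\end{tabular}
\quad
\begin{tabular}{l|c}
Hub & Weight\\
\hline
white, $\ge3$ white ports & $1$\\
otherwise, $\ge2$ white ports & $1/2$\\
at most one white port & $0$
\end{tabular}
\end{center}

\begin{claim}
\label{cl:low1}
If $f(H)>0$, then some move gains at most $1$. If $f(H)$ is not an integer, then some move gains $1/2$.
\end{claim}

\proof A hub of positive weight is a legal move whose gain is its weight. If the white vertices of a cycle are $x_i$ and $x_{i+1}$, then one of $x_{i-1},x_{i+2}$ is not the root, and playing it gains $1/2$. This proves the second assertion. For the first we may assume that all hubs have weight $0$ and that some cycle has weight $3$, $2$ or $1$. If its weight is $3$, play its port; otherwise play one of its white vertices. \smallqed

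\begin{claim}
\label{cl:low2}
Every move either gains at most $3/2$, or gains $2$ and can be answered by a move that gains $0$.
\end{claim}

\proof Playing a hub gains at most $1$. Any other move affects at most one cycle and one hub. It dominates at most one port, so it lowers the weight of the hub by at most $1/2$. It lowers the weight of the cycle by at most $3/2$, and by at most $1$ if it is a port. A cycle vertex other than the root does not affect the hub. Hence a move that gains more than $3/2$ is a root, it gains exactly $2$, and it lowers the weight of the hub $h$ by dominating a white port $u$.

If the weight of $h$ dropped from $1$ to $1/2$, then $h$ is still white and has two white ports. The answer $u$ is legal, since it dominates $h$, and it changes no weight. If the weight dropped from $1/2$ to $0$, then $h$ still has a white port. The answer $h$ is legal and changes no weight. \smallqed
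\medskip

We prove by induction that $\ggd(H)\ge\lfloor f\rfloor$ and $\ggs(H)\ge\lceil f\rceil$, where $f=f(H)$. Recall that $2f$ is an integer, and assume $f>0$. By Claim~\ref{cl:low1}, we have $\ggs(H)\ge1+(f-1)$ if $f$ is an integer, and $\ggs(H)\ge1+(f-\frac12)=\lceil f\rceil$ otherwise. By Claim~\ref{cl:low2}, whatever Dominator plays first, Staller can make the game last at least $1+\lceil f-\frac32\rceil$ or at least $2+\lfloor f-2\rfloor$ moves. Both numbers equal $\lfloor f\rfloor$.

If $G=kF_3$ and all vertices are white, then $f=10k$. For $G_k$, declare the $k$ chosen ports dominated. By Lemma~\ref{lem:CP} this does not lengthen the game. Edges between dominated vertices have no effect on the game, so we may delete the path joining these ports. What remains is a residual graph on $k$ disjoint copies of $F_4$ in which every cycle has weight $3$ and every hub has weight $1$. Hence $\ggd(G_k)\ge13k$. \qed

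\begin{corollary}
\label{cor:false}
Conjecture~\ref{conj:deg} fails for $kF_3$ and for $G_k$ whenever $k\ge2$. Moreover, there is no constant $C$ such that $\ggd(G)\le\frac12 n(G)+C$ holds for all connected graphs $G$ with $\delta(G)\ge2$.
\end{corollary}

\section{A general upper bound}
\label{sec:general}

The proof of our last theorem follows the scheme of Portier and Versteegen~\cite{PV}. From their paper we take the reduced weight for certain blue leaves, the elimination of white components by short sequences of moves, and the final configuration of $5$-cycles and hexagons. The improvement comes from different weights and a finer case analysis.

\begin{theorem}
\label{thm:general}
If $G$ is an isolate-free graph with $\ell$ vertices of degree $1$, then
$$\ggd(G)\le\frac{4n(G)+2\ell+1}{7}\,.$$
\end{theorem}

\proof We consider residual graphs $H$ in which every white vertex has degree at least $2$ in the underlying graph. A white component of order $1$ is a \emph{single}, and one of order $2$ is a \emph{pair}. For a single $z$, let $k(z)$ be the number of its blue leaves; $z$ is \emph{bare} if $k(z)=0$. Define
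$$f(H)=4|W|+2|B|-\sum_{z\ {\rm single}}\left\lceil\frac{k(z)}{2}\right\rceil .$$
A single and its blue leaves together weigh $4,5,7,8,\dots$ for $k(z)=0,1,2,3,\dots$ All of this is gained when $z$ is dominated, and until then $k(z)$ cannot decrease. So we may bound a gain from below by counting only some of the changes. We use the following estimates repeatedly.
\begin{itemize}
\item[(F1)] Every move gains at least $4$, and at least $6$ if it dominates two or more white vertices. Call a move \emph{cheap} if it gains at most $5$. A cheap move is thus a single or a blue leaf. If it gains only $4$, it is a bare single or a blue leaf of a component of order at least $3$.
\item[(F2)] A white vertex $x$ that lies in a pair or has two white neighbors gains at least $8$. It gains at least $10$ if some blue vertex has all its white neighbors in $N[x]$.
\item[(F3)] If a white component is a path on $m\ge3$ vertices, then its second vertex gains at least $10$, and at least $11$ if $m=4$. A blue leaf at one of the first three vertices adds $2$.
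\item[(F4)] A blue vertex that is not a blue leaf gains $2$ for itself and at least $2$ for each white neighbor. A neighbor in a pair contributes at least $3$. A single $z$ contributes at least $4$, $5$ or $7$ when $k(z)=0$, $k(z)=1$ or $k(z)\ge2$, respectively.
\end{itemize}

Call $H$ \emph{tame} if it has the following two properties. First, each white component is a single, a pair, a $5$-cycle, or a $4$-cycle without blue neighbors. Second, each neighbor of a bare single has exactly one other white neighbor, and that one is not a single. Playing a vertex of a pair or of a $5$-cycle creates no single, and hence preserves tameness. We prove by induction that
\begin{equation}
\label{eq:47}
7\ggd(H)\le f(H)+1,\qquad 7\ggs(H)\le f(H)+4,
\end{equation}
together with the next claim. The second inequality in~\eqref{eq:47} is immediate from (F1) and the induction hypothesis.

\begin{claim}
\label{cl:tame}
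If $H$ is tame, then $7\ggs(H)\le f(H)+3$.
\end{claim}

\proof This follows by induction if Staller gains at least $5$. Suppose she gains $4$. If she plays a blue leaf of a $5$-cycle, then Dominator gains at least $11$ by (F3). If she plays a bare single, the residual graph stays tame, and a vertex of a pair or of a $5$-cycle acquires a blue leaf. Dominator plays this vertex, gains at least $10$, and leaves a tame residual graph. In both cases the bound follows by induction. \smallqed
\medskip

It remains to bound $\ggd(H)$. A sequence of $1,2,3,4$ or $5$ moves from $H$, started by Dominator, is \emph{profitable} if it gains at least $10,14,24,28$ or $38$, respectively. A sequence of $1$ or $3$ moves that ends in a tame residual graph is also called profitable if it gains $9$ or $23$, respectively. If Dominator can force a profitable sequence, the bound follows by induction. So assume that he cannot. We show in (E1)--(E6) that this leaves very few possibilities for $H$. After a first move that gains at least $8$, only cheap replies have to be considered. We also use the following observation.
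\begin{itemize}
\item[$(\star)$] Suppose that the first two moves leave a new single $z$ with two specified blue leaves, and that they gain at least $13$ when we count $k(z)$ as $2$. If $z$ has a third neighbor $y$, then Dominator obtains a profitable sequence.
\end{itemize}
Indeed, if $y$ is a blue leaf, then the two moves gain at least $14$. Otherwise Dominator plays $y$ and gains at least $11$ by (F4).

\paragraph{(E1)} \emph{Every white component is a single, a pair, or a cycle of length at least $4$. Only singles have blue leaves, and a blue vertex has at most three white neighbors.}\\
A white vertex with three white neighbors gains at least $10$, and so does a vertex of a triangle component. The rest follows from (F2)--(F4).

\paragraph{(E2)} \emph{No white cycle has length $m\ge6$.}\\
Let $x_0\dots x_{m-1}$ be such a cycle, with indices modulo $m$. Call a blue vertex of $H$ \emph{inner} if all its white neighbors are on this cycle. Dominator plays $x_0$, and Staller makes a cheap reply $y$. If $m=6$, he plays $x_3$ and the whole cycle is red, for a total gain of at least $24$. Let $m\ge7$. If the first three or the last three vertices of $x_2\dots x_{m-2}$ are still white, he gains at least $12$ by (F3), again reaching $24$. So either $m=7$ and $y$ dominates $x_3$ or $x_4$, or $m=8$ and $y$ dominates $x_4$. In both cases $y$ is inner. Moreover, Staller must have a reply of this kind whichever vertex of the cycle Dominator starts with.

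Let $m=7$. Dominator could start with a vertex whose closed neighborhood misses two white neighbors of $y$, after which $y$ would not be cheap. So there is a second inner vertex $y'$. By symmetry, let $y$ dominate $x_3$. Dominator plays $x_4$. Now $x_0,x_4,x_5,x_6,y$ are red and $x_1,x_3$ are blue leaves of the single $x_2$, which accounts for a gain of $23$. The vertex $y'$ is red or a third blue leaf of $x_2$, so the gain is at least $24$.

Let $m=8$. For each $i$ there is an inner vertex $y_i$ adjacent to $x_{i+4}$ whose other white neighbors are in $N[x_i]$. We have $y_3\ne y_5$, since only the former is adjacent to $x_7$. By symmetry, let $y\ne y_3$. Dominator plays $x_2$. Now $x_0,x_1,x_2,x_3,y,y_3$ are red and $x_4,x_7$ are blue, for a gain of at least $24$.

\medskip
Call a vertex of a white cycle \emph{marked} if it has a blue neighbor in $H$.

\paragraph{(E3)} \emph{No $4$-cycle has a marked vertex, and no $5$-cycle has two adjacent marked vertices.}\\
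On a $4$-cycle, Dominator plays opposite to a marked vertex $z$ and gains at least $9$. A cheap reply does not dominate $z$, so $(\star)$ applies. On a $5$-cycle, he plays opposite to the two marked vertices, which become a pair with a blue leaf at each end. If the reply leaves this pair intact, he gains at least $12$ by playing in it. Otherwise the reply gains $5$, and $(\star)$ applies to the remaining vertex of the pair.

\paragraph{(E4)} \emph{There is no bare single.}\\
By (E1)--(E3) and (F4), $H$ is tame. Let $y$ be a neighbor of a bare single $z$, and let $q$ be the other white neighbor of $y$. Playing $q$ makes $y$ a blue leaf of $z$. So it gains at least $9$, and it leaves a tame residual graph.

\paragraph{(E5)} \emph{No $5$-cycle has a marked vertex.}\\
Let $y$ be a blue neighbor of a $5$-cycle $Z$. By (E3), $Z$ has at most two marked vertices, so some vertex $x$ of $Z$ dominates all of them. By (F2), every blue neighbor of $Z$ has a white neighbor outside $Z$. Suppose first that $y$ has exactly one, say $q$.

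If $q$ is not a single, Dominator plays $x$. As in (E3), Staller must dominate a vertex of the remaining pair, and she gains $5$. Dominator then plays $q$, which has the blue leaf $y$. The three moves gain at least $23$ and leave a tame residual graph.

Let $q$ be a single. By (F4), each blue vertex adjacent to both $q$ and $Z$ has exactly two white neighbors. If there are two such vertices, then playing $x$ increases $k(q)$ by at least $2$, so it gains at least $9$, and it preserves tameness. Otherwise Dominator plays $y$. This gains at least $9$ and turns $Z$ into a path on four vertices without blue leaves. A cheap reply leaves the path intact, and he reaches $9+4+11$ by (F3).

Hence every blue neighbor of a $5$-cycle has one white neighbor on that cycle and two outside it. By (F4), neither of these two is a single, and they are not both in pairs. If one is in a pair, then playing the blue vertex gains at least $9$ and creates two paths on four vertices. One of them survives a cheap reply, and Dominator again reaches $24$. We conclude that every blue neighbor of a $5$-cycle has its three white neighbors on three different $5$-cycles.

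Fix three $5$-cycles with a common blue neighbor, and let $Y$ be the set of their common blue neighbors. Call two members of $Y$ \emph{close} if they share at least two white neighbors. Dominator plays some $y\in Y$, if possible one that is close to no other member. This gains at least $8$ and creates three paths on four vertices. A cheap move \emph{spoils} such a path if it dominates one of its vertices. After Staller's reply, Dominator plays on an intact path as in (F3). Her second reply must also be cheap, since $8+4+11+6\ge 28$. If an intact path then remains, he reaches $8+4+11+4+11=38$. So both replies must spoil a path.

Her first reply $y'$ is thus a blue leaf whose two other white neighbors in $H$ were dominated by $y$. Hence $y'\in Y$ and $y'$ is close to $y$. By the choice of $y$, every member of $Y$ is close to another member. Both marked vertices of the spoiled cycle are now dominated. If $|Y|=3$, the third member of $Y$ is therefore red or a blue leaf of an intact path. Dominator chooses his path so that this vertex is red afterwards, and the three moves gain at least $8+4+11+2$. Let $|Y|\ne3$. The first three moves dominate white vertices only on the three cycles, so her second reply is a third member of $Y$, and $|Y|\ge4$. After it, all marked vertices of the three cycles are dominated, so a fourth member of $Y$ is red. The four moves gain at least $8+4+11+4+2$.

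\paragraph{(E6)} \emph{Every pair lies in a hexagon}, by which we mean a $6$-cycle formed by two pairs and two opposite blue vertices, such that the pairs have no other neighbors and the two blue vertices have no other white neighbors.\\
By (F4) and the previous steps, a blue vertex that is not a blue leaf has exactly two white neighbors, and they lie in different pairs. In particular, every single has at least two blue leaves. Dominator plays in a pair $X$. Its blue neighbors, of which there are at least two, become blue leaves of other pairs. A cheap reply must be one of them, say $y$, adjacent to the vertex $q$ of a pair $qz$, and it gains $5$. If some pair now has a blue leaf, Dominator gains at least $10$ there and leaves a tame residual graph, for a total of at least $23$. So no pair has one. Then $y$ is the only blue neighbor of $q$ in $H$, since another one would now be a blue leaf of a pair, or would have turned red and raised the gain of the reply to $7$. Hence all other blue neighbors of $X$ are adjacent to $z$. By $(\star)$, the vertex $z$ has degree $2$, and we have found a hexagon.

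\medskip
Thus $H$ is a sum of singles with at least two blue leaves, hexagons, and $4$- and $5$-cycles without blue neighbors. In such a sum every move gains at least $7$. If there is a single or a $4$-cycle, Dominator plays in it. Either the game ends, and $7\ggd(H)=7\le f(H)$, or a sum of the same kind remains and the first two moves are profitable. Otherwise $H$ consists of $t\ge1$ hexagons and $5$-cycles, so $f(H)=20t$. On each of them Dominator can finish with one move after any first move of Staller. By Lemma~\ref{lem:sum} and~\eqref{eq:diff}, $7\ggd(H)\le7(2t+1)\le20t+1$. This completes the induction.

Finally, attach a new blue vertex to each vertex of degree $1$ in $G$, and let all vertices of $G$ be white. The resulting residual graph $H$ has $f(H)=4n(G)+2\ell$. By Lemma~\ref{lem:CP}, Dominator never needs to play a new vertex, as its neighbor is at least as good for him. So the new vertices only add options for Staller, and $\ggd(G)\le\ggd(H)$. The theorem follows from~\eqref{eq:47}. \qed

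A traceable graph has at most two vertices of degree $1$, so we obtain the following.

\begin{corollary}
\label{cor:general}
If $\delta(G)\ge2$, then $\ggd(G)\le\frac{4n(G)+1}{7}$. If $G$ is traceable, then $\ggd(G)\le\frac{4n(G)+5}{7}$.
\end{corollary}

\section{Concluding remarks}

Let $c_2$ be the limit superior, as $n\to\infty$, of the maximum of $\ggd(G)/n$ over the graphs $G$ of order $n$ with $\delta(G)\ge2$. Conjecture~\ref{conj:deg} predicted that $c_2=\frac12$. Theorem~\ref{thm:counter} and Corollary~\ref{cor:general} give
$$\frac{10}{19}\le c_2\le\frac47\,.$$

\begin{problem}
Determine $c_2$.
\end{problem}

Every component of our counterexamples has at least three pendant cycles and hence no Hamiltonian path. So they do not refute Conjecture~\ref{conj:Rall}, which we have not been able to decide in general. The construction also relies on cut vertices and on vertices of degree $2$. For $\delta(G)\ge3$, the best bound known to us is $\ggd(G)<0.5574\,n(G)$, proved in~\cite{B2}.

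\begin{problem}
Does $\ggd(G)\le\lceil\frac12 n(G)\rceil$ hold for all $2$-connected graphs? Does it hold for all graphs with $\delta(G)\ge3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKR}
B.~Bre\v sar, S.~Klav\v zar, D.~F.~Rall, Domination game and an imagination strategy, SIAM J.\ Discrete Math.\ 24 (2010) 979--991.

\bibitem{B1}
Cs.~Bujt\'as, Domination game on forests, Discrete Math.\ 338 (2015) 2220--2228.

\bibitem{B2}
Cs.~Bujt\'as, On the game domination number of graphs with given minimum degree, Electron.\ J.\ Combin.\ 22(3) (2015) \#P3.29.

\bibitem{BIK}
Cs.~Bujt\'as, V.~Ir\v si\v c, S.~Klav\v zar, $1/2$-conjectures on the domination game and claw-free graphs, European J.\ Combin.\ 101 (2022) 103467.

\bibitem{BIKX}
Cs.~Bujt\'as, V.~Ir\v si\v c, S.~Klav\v zar, K.~Xu, On Rall's $1/2$-conjecture on the domination game, arXiv:2006.02668.

\bibitem{DHKK}
P.~Dorbec, M.~A.~Henning, S.~Klav\v zar, G.~Ko\v smrlj, Cutting Lemma and Union Lemma for the domination game, Discrete Math.\ 342 (2019) 1213--1222.

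\bibitem{DKR}
P.~Dorbec, G.~Ko\v smrlj, G.~Renault, The domination game played on unions of graphs, Discrete Math.\ 338 (2015) 71--79.

\bibitem{HK}
M.~A.~Henning, W.~B.~Kinnersley, Domination game: A proof of the $3/5$-conjecture for graphs with minimum degree at least two, SIAM J.\ Discrete Math.\ 30 (2016) 20--35.

\bibitem{JKV}
T.~James, S.~Klav\v zar, A.~Vijayakumar, The domination game on split graphs, Bull.\ Aust.\ Math.\ Soc.\ 99 (2019) 327--337.

\bibitem{KWZ}
W.~B.~Kinnersley, D.~B.~West, R.~Zamani, Extremal problems for game domination number, SIAM J.\ Discrete Math.\ 27 (2013) 2090--2107.

\bibitem{K}
G.~Ko\v smrlj, Domination game on paths and cycles, Ars Math.\ Contemp.\ 13 (2017) 125--136.

\bibitem{PV}
J.~Portier, L.~Versteegen, Progress towards the $1/2$-Conjecture for the domination game, arXiv:2301.05202.

\bibitem{V}
L.~Versteegen, A proof of the $3/5$-conjecture in the domination game, arXiv:2212.04527.

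\end{thebibliography}

\end{document}
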